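\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{hmain}{Heuristic main theorem}
\newtheorem*{hglue}{Heuristic gluing theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\LBS}{LBS}
\DeclareMathOperator{\ELBS}{ELBS}

\title{Cartesian products of bifurcations by direct gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakiev and Ilyashenko gave conditions under which a family of vector fields on $S^2$ with a disconnected large bifurcation support is a Cartesian product of two bifurcations. Their proof rests on a stabilization theorem and on the long Goncharuk--Ilyashenko theorem on large bifurcation supports. We give a proof that uses neither. One extra parameter makes the support as large as possible, so that no cut-off can enlarge it. An equivalence given near this support is then extended to the sphere along the orbits. One step of the original argument treats a family reparametrized by a homeomorphism as a smooth one. We keep this as an explicit convention and also show what holds without it.
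\end{abstract}

\section{Introduction}

A degenerate vector field on the sphere may bifurcate in two places at once. Sometimes the parameters can be divided into two groups, each governing one place only. The family is then called a Cartesian product of bifurcations. Bakiev and Ilyashenko \cite{BI} found a sufficient condition for this. We describe it informally here and precisely in Section~\ref{sec:def}.

\begin{hmain}
Suppose that the large bifurcation support of a family falls into two parts. Suppose that each part is fully unfolded by its own group of parameters, and that its degeneracy persists exactly when this group vanishes. Then the family is a Cartesian product.
\end{hmain}

The proof in \cite{BI}, the only one known to us, has three ingredients. A splitting lemma gives an equivalence with the product family near the support. A stabilization theorem, based on the no-entrance lemma of Goncharuk and Ilyashenko \cite{GI}, controls the support after the perturbation is cut off. Finally, the main theorem of \cite{GI}, proved there by a long comparison of Leontovich--Mayer--Fedorov graphs, passes from a neighborhood of the support to the sphere.

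We keep the idea of the splitting lemma, which is to trivialize the two groups of parameters one after the other. The other two ingredients are dropped. We add one parameter that makes the support maximal among all unfoldings of the given field, so nothing is left to stabilize. Then we prove the following directly.

\begin{hglue}
If two small perturbations of one field are equivalent near its maximal support by a map close to the identity, then they are equivalent on the sphere.
\end{hglue}

This is a variant of a special case of the theorem of \cite{GI}. It is much easier because the identity map is available away from the support. The tools are classical. Extension of an equivalence along orbits comes from the theory of structural stability \cite{ALGM,P}, the use of exit times from isolating blocks \cite{CE}, and the curve in Lemma~\ref{lem:curve} from the special curve lemma \cite{KM}.

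One point should be made at the outset. The splitting lemma of \cite{BI} applies a hypothesis about smooth families to a family that has been reparametrized by a homeomorphism. We make the same step, once, and call it convention (R). If (R) is not granted, then neither that argument nor ours shows that the final change of parameters is injective. Theorem~\ref{th:induced} states what we prove in that case.

\section{Definitions and results}\label{sec:def}

\subsection{Fields and families}

Let $\Vect^*$ be the set of $C^k$ fields on $S^2$, $k\ge2$, with finitely many singular points and cycles, counted with multiplicity. We take over the standing assumptions of the subject: $\Vect^*$ is treated as open \cite[\S2.8]{BI}; a singular point is a topological focus or has a finite decomposition into sectors \cite[\S2.1]{GI}; homeomorphisms preserve orientation \cite[\S1.1]{GIS}.

A \emph{separatrix} is an orbit that bounds a hyperbolic sector. The union of the singular points, cycles and separatrices of $u$ is denoted by $S(u)$. An \emph{equivalence} between two fields is a homeomorphism of their domains that takes oriented arcs of orbits to oriented arcs of orbits. A \emph{glocal family} is a germ of a $C^k$ map $(\R^n,0)\to\Vect^*$. Families $\{v_\eps\}$ and $\{w_\eps\}$ are \emph{weakly equivalent} if, for some homeomorphism $h$ of the bases, each $v_\eps$ is equivalent to $w_{h(\eps)}$ on $S^2$.

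Besides the theorems of Jordan, Schoenflies and Brouwer, we use these classical facts; see \cite[Ch.~1]{DLA}, \cite{ALGM}, and the summary in \cite[\S3.1]{GI}.
\begin{itemize}
\item[(F1)] A limit set is a singular point, a cycle or a monodromic polycycle. It meets a transversal segment at most once.
\item[(F2)] The set $S(u)$ is compact. Each component of its complement, called a \emph{canonical region}, is homeomorphic to $\sigma\times\R$, where $\sigma$ is a line or a circle and the vertical lines are the orbits. These orbits have common $\alpha$- and $\omega$-limit sets, and approach them uniformly over compact subsets of $\sigma$.
\item[(F3)] If $f_n,g_n\to v$, then in a fixed neighborhood of a hyperbolic singular point or cycle of $v$ there are equivalences between $f_n$ and $g_n$ that tend uniformly to the identity.
\end{itemize}

\subsection{LBS and moderate equivalence}

A \emph{nest} is a maximal set of nested cycles not separated by singular points. A cycle is \emph{interesting} if all cycles of its nest have even multiplicity and each of its sides contains a singular point other than a hyperbolic sink or source. A limit set is \emph{interesting} if it is such a cycle or contains such a point.

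The set $\ELBS(v)$ consists of the non-hyperbolic singular points and cycles of $v$ and the closure of the set of regular points with two interesting limit sets. By (F2), $\partial\ELBS(v)\subset S(v)$. For a family $W=\{w_\eps\}$, let $\Acc(W)$ be the set of limits, as $\eps\to0$, of points on cycles or separatrices of $w_\eps$. The \emph{large bifurcation support} is
\[
\LBS(W)=\ELBS(w_0)\cap(\Sing w_0\cup\Acc(W)).
\]

\begin{definition}\label{def:mod}
Families $W$ and $\widetilde W$ are \emph{moderately equivalent near $Z$, identically at $0$}, if $Z$ is closed and $w_0$-invariant and there is a map $\mathbf H(\eps,x)=(h(\eps),H_\eps(x))$, with $x$ in a neighborhood $M$ of $Z$, such that:
\begin{itemize}
\item $h$ is a homeomorphism of the bases, $h(0)=0$, $H_0=\mathrm{id}$, and $H_\eps$ is an equivalence between $w_\eps$ and $\widetilde w_{h(\eps)}$;
\item $\mathbf H$ is continuous at $(0,x)$ for $x\in M\cap(S(w_0)\cup\partial\Acc(W))$, and $\mathbf H^{-1}$ has the same property with respect to $\widetilde W$;
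\item the image of any neighborhood of $\{0\}\times Z$ under $\mathbf H^{\pm1}$ contains such a neighborhood.
\end{itemize}
\end{definition}

\subsection{Cartesian products and the two hypotheses}

Let $V=\{v_{(\eps_1,\eps_2)}\}$ be a glocal family with base $B_1\times B_2$, and let $U_1,U_2\subset S^2$ be disjoint open sets. Put $V_1=\{v_{(\eps_1,0)}|_{U_1}\}$ and $V_2=\{v_{(0,\eps_2)}|_{U_2}\}$.

\begin{definition}
The family $V$ is a \emph{Cartesian product of the bifurcations in $V_1$ and $V_2$} if, for some smooth $\varphi_j\colon S^2\to[0,1]$ supported in $U_j$, it is weakly equivalent to the \emph{split family}
\begin{equation}\label{eq:split}
s_{(\eps_1,\eps_2)}=v_0+\varphi_1\,(v_{(\eps_1,0)}-v_0)+\varphi_2\,(v_{(0,\eps_2)}-v_0).
\end{equation}
\end{definition}

\begin{definition}[SET]
An \emph{extension} of $V_1$ is a glocal family $W=\{w_{(\eps_1,\delta)}\}$ with $w_{(\eps_1,0)}=v_{(\eps_1,0)}$ on $U_1$. It is \emph{trivial} if on $U_1$ it does not depend on $\delta$. The family $V_1$ has the \emph{strong extension triviality} property if every extension $W$ is moderately equivalent to a trivial one near $\LBS(W)\cap U_1$, identically at $0$, with $h$ preserving $\delta$. The definition for $V_2$ is the same.
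\end{definition}

By Definition~\ref{def:mod}, this includes the requirement that $\LBS(W)\cap U_1$ be closed and invariant. We apply SET only to extensions with $w_0=v_0$.

A field is \emph{structurally unstable on $U$} if it has a non-Andronov element in $U$, that is, a non-hyperbolic singular point, a non-hyperbolic cycle or a separatrix connection.

\begin{definition}[TD]
The subfamily $\{\eps_j=0\}$ is \emph{topologically distinguished on $U_j$} if its fields are structurally unstable and mutually equivalent on $U_j$, and no other field of $V$ that is structurally unstable on $U_j$ is equivalent to them there.
\end{definition}

We read these hypotheses as they are used in the proof of \cite[Lemma~1]{BI}.
\begin{itemize}
\item[(T)] In TD, an equivalence on a neighborhood of the support in $U_j$, such as SET supplies, counts as an equivalence on $U_j$.
\item[(R)] A glocal family, reparametrized by the homeomorphism $h$ that SET supplies, is again admitted as a glocal family.
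\end{itemize}

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem~2]{BI}}]\label{th:main}
Let $\LBS(V)=Z_1\sqcup Z_2$, and let $U_1\supset Z_1$ and $U_2\supset Z_2$ be disjoint open sets. Suppose that, for $j=1,2$, the family $V_j$ has the SET property and $\{\eps_j=0\}$ is topologically distinguished on $U_j$, in the sense of \textup{(T)} and \textup{(R)}. Then $V$ is a Cartesian product of the bifurcations in $V_1$ and $V_2$.
\end{theorem}

The next statement does not use (R).

\begin{theorem}\label{th:induced}
Let $V$ and $U_j$ be as above, and assume only SET. Then there are a split family \eqref{eq:split} and a continuous germ $(a,b)\colon(B_1\times B_2,0)\to(B_1\times B_2,0)$ such that $v_\eps$ is equivalent to $s_{(a(\eps),b(\eps))}$ on $S^2$ for all small $\eps$. If TD holds as well, then $(a,b)$ takes neighborhoods of $0$ to neighborhoods of $0$.
\end{theorem}

\section{Proof of the Main theorem modulo the gluing theorem}

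\subsection{The maximal support}

Write $v=v_0$. Let $A$ be the set of all limits of points on cycles or separatrices of fields $u_n$, over all sequences $u_n\to v$ in $C^k$. Put
\[
X=\ELBS(v)\cap(\Sing v\cup A),\qquad Y=X\cup\Sing v\cup\Per v,
\]
where $\Per v$ is the union of the cycles. These sets are compact and invariant. The set $X$ contains the support of every unfolding of $v$, and $\partial X\subset S(v)\cup\partial A$.

\begin{lemma}\label{lem:curve}
There is a smooth curve of fields $p_\mu$, with $p_0=0$, such that for every glocal family $W$ with $w_0=v$ the family $W^+=\{w_\eps+p_\mu\}$ satisfies $\Acc(W^+)=A$ and $\LBS(W^+)=X$. The curve $v+p_\mu$ may be required to pass, as $\mu\to0$, through a subsequence of any given sequence that tends to $v$.
\end{lemma}

\begin{proof}
Choose points $x_m\in A$, for odd $m$, that accumulate at every point of $A$. Choose $u_m$ within $e^{-m}$ of $v$ in $C^k$ (in $C^m$ if $k=\infty$) with a cycle or separatrix passing within $1/m$ of $x_m$. For even $m$, take terms of the given sequence with the same bound. Let $\beta$ be smooth and supported in $[-1,1]$, with $\beta(0)=1$, and put
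\[
p_\mu=\sum_m\beta\bigl(4m^2(\mu-1/m)\bigr)(u_m-v).
\]
The terms have disjoint supports in $\mu$, and the $r$-th derivative of the $m$-th term is $O(m^{2r}e^{-m})$. So $p_\mu$ is smooth and $v+p_{1/m}=u_m$. Hence $\Acc(W^+)\supset A$. The reverse inclusion holds by the definition of $A$.
\end{proof}

The next lemma is an analogue of \cite[Proposition~4.11]{GI}.

\begin{lemma}\label{lem:cycles}
Any neighborhood of $Y$ contains all singular points and cycles of all fields close enough to $v$.
\end{lemma}

\begin{proof}
For singular points this is clear. Suppose that cycles of fields $u_n\to v$ accumulate at $x\notin Y$. Then $x\in A$, so $x\notin\ELBS(v)$. Hence the orbit of $x$ tends to a hyperbolic sink or source or to a cycle, and crosses a closed transversal. Nearby orbits of $u_n$ cross it too, so they are not closed, a contradiction.
\end{proof}

\subsection{Gluing}

Let $f_n,g_n\to v$ in $C^k$. Let $H_n$ be equivalences from $f_n$ to $g_n$, defined on a fixed neighborhood $M$ of a compact set $Z$. We call the sequence $H_n$ \emph{moderate near $Z$} if:
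\begin{itemize}
\item[(a)] $H_n(x_n)\to x$ whenever $x_n\to x\in M\cap(S(v)\cup\partial Z)$;
\item[(b)] for each neighborhood $M'\subset M$ of $Z$ there is another one, $M''$, such that $H_n(M'')\subset M'$ and $M''\subset H_n(M')$ for large $n$.
\end{itemize}

\begin{theorem}[Gluing theorem]\label{th:glue}
If there is a sequence of equivalences from $f_n$ to $g_n$ that is moderate near $X$, then $f_n$ and $g_n$ are equivalent on $S^2$ for large $n$.
\end{theorem}

This is proved in Section~\ref{sec:glue}.

\subsection{Trivialization lemma}

\begin{lemma}\label{lem:triv}
Assume SET, and put $X_j=X\cap U_j$. The following statements hold, and so do their analogues for $V_2$.
\begin{enumerate}
\item The sets $X_j$ are compact, and $X=X_1\sqcup X_2$.
\item Let $W$ be an extension of $V_1$ with $w_0=v$. There are a homeomorphism $h(\eps_1,\delta)=(a,\delta)$ and equivalences from $w_{(\eps_1,\delta)}$ to $v_{(a,0)}$ that form a moderate sequence near $X_1$ whenever the parameters tend to $0$.
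\item If $W=V$ and TD holds, we may take $h(0,\eps_2)=(0,\eps_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The family $V^+$ extends both $V_1$ and $V_2$, and its support is $X$. By SET, each $X_j$ is closed and invariant. The closure of any orbit in $X$ contains a singular point or a cycle. This point or cycle lies in $X$, hence in $\LBS(V)\subset U_1\cup U_2$. So the orbit meets some $X_j$ and is contained in it.

2. Apply SET to $W^+$, with auxiliary parameter $(\delta,\mu)$, and set $\mu=0$. Property (a) holds because $\partial X\subset S(v)\cup\partial\Acc(W^+)$. Property (b) is the last item of Definition~\ref{def:mod}.

3. Let $\eps=h^{-1}(0,\eps_2)$. Then $v_\eps$ is equivalent to $v$ near $X_1$. By TD it suffices to show that $v_\eps$ is structurally unstable on $U_1$.

Suppose it is not. By TD, $v$ has a non-Andronov element in $U_1$, and this element lies in $X_1$. Being equivalent to an element of $v_\eps$, it is a non-hyperbolic saddle, sink or source, or a multiple attracting or repelling cycle. Let $\nu(u)$ be the number of singular points and cycles of $u$ near $X_1$. By Lemma~\ref{lem:cycles} and (b), the equivalences given by SET preserve $\nu$.

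An arbitrarily small perturbation near our element changes its index or reverses its stability, and thereby increases $\nu$. We may assume that the curve of Lemma~\ref{lem:curve} was drawn through such perturbations, for both $X_1$ and $X_2$, whenever they exist. Then SET for $V^+$ gives $a_m\to0$ with $\nu(v_{(a_m,0)})>\nu(v)$. The fields $v_{h^{-1}(a_m,\eps_2)}$ tend to $v_\eps$ and have $\nu>\nu(v)=\nu(v_\eps)$. This is impossible when $v_\eps$ has no non-Andronov elements in $U_1$.
\end{proof}

\subsection{Proof of the Main theorem \ref{th:main}}\label{sub:main}

Choose $\varphi_j$ supported in $U_j$ and equal to $1$ near $X_j$, and define $s_\eps$ by \eqref{eq:split}.

Lemma~\ref{lem:triv} for $W=V$ gives a homeomorphism $h(\eps)=(a(\eps),\eps_2)$ that fixes the points $(0,\eps_2)$. By (R), the family $\{v_{h^{-1}(\alpha,\eps_2)}\}$ is then an extension of $V_2$, with auxiliary parameter $\alpha$. The same lemma gives for it a homeomorphism $h'$ that preserves $\alpha$. Thus $h'\circ h=(a,b)$ is a homeomorphism, and $v_\eps$ is equivalent to $v_{(a(\eps),0)}$ near $X_1$ and to $v_{(0,b(\eps))}$ near $X_2$.

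Near $X_1$ and $X_2$ respectively, these two fields coincide with $s_{(a(\eps),b(\eps))}$. So, for any $\eps^n\to0$, Theorem~\ref{th:glue} applies to $f_n=v_{\eps^n}$ and $g_n=s_{(a(\eps^n),b(\eps^n))}$. Since the sequence is arbitrary, $v_\eps$ is equivalent to $s_{(a(\eps),b(\eps))}$ on $S^2$ for all small $\eps$. \qed

\subsection{Proof of Theorem \ref{th:induced}}

Obtain both $a$ and $b$ from Lemma~\ref{lem:triv} with $W=V$, and repeat the last paragraph of Section~\ref{sub:main}.

Now assume TD. The equations $a(\eps)=\alpha$ and $b(\eps)=\beta$ can be written as $\eps_1=c(\alpha,\eps_2)$ and $\eps_2=d(\eps_1,\beta)$, where $c,d$ are continuous and $c(0,\cdot)=0$, $d(\cdot,0)=0$. For small $\alpha,\beta$, the right-hand sides map a given small product of closed balls into itself. Brouwer's theorem gives a solution. \qed

\subsection{The role of convention (R)}

The map $(a,b)$ of Theorem~\ref{th:induced} lacks only injectivity. This does not follow formally from the triviality of the two bifurcation diagrams. In the plane, take as the first diagram the axis $\eps_1=0$ and the curves
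\[
\eps_1=r+2r^2\sin\bigl((\eps_2-r)/r^2\bigr),\qquad r=2^{-4},2^{-5},\dots,
\]
and as the second diagram its mirror image in the diagonal. Every curve $C^1$-close to the $\eps_1$-axis crosses each curve of the first diagram once and transversally, and similarly for the second diagram. Yet two curves with the same $r$ meet at least three times, which cannot happen in a product. We do not know whether vector fields can realize such a picture.

\section{Proof of the gluing theorem}\label{sec:glue}

We first extend the given map to a homeomorphism of the sphere, and then correct it along the orbits. We omit the index $n$. All statements hold for large $n$, and the constants and neighborhoods do not depend on $n$. The flows are denoted by $f^t$ and $g^t$.

The set $Y\setminus X$ consists of hyperbolic points and cycles. By (F3), we may assume that $H$ is defined and moderate near $Y$. We may also assume that $Y\ne S^2$.

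\subsection{Choice of neighborhoods}

Enclose the non-interesting limit sets of $v$ in disjoint closed domains with transversal boundaries, called \emph{traps}. A nest with a cycle of odd multiplicity is enclosed in an annulus, and a hyperbolic sink or source in a disc. Any other non-interesting nest surrounds a single hyperbolic sink or source, by the index theorem; we enlarge the corresponding disc to contain the nest. The traps contain no other singular points or cycles.

For a field close to $v$, each annular trap still contains a cycle. Hence the half-orbits that enter a trap through a given boundary circle stay in the trap. They sweep out a half-open annulus and tend uniformly to one cycle or singular point.

Let $\Sigma$ be the closure of the complement of the traps. Orbits enter $\Sigma$ through a union of circles $C^-$ and leave it through a union of circles $C^+$. For $u$ close to $v$ and $x\in\Sigma$, let $\tau_u^\pm(x)\in[0,\infty]$ be the forward and backward exit times, and put $\tau_u=\min(\tau_u^+,\tau_u^-)$. By transversality, these are continuous in $(u,x)$. Let $K=\{\tau_v=\infty\}$. The limit sets in $\Sigma$ are exactly the interesting ones, so $S(v)\cap K\subset Y$. Together with (F2), this gives
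\begin{equation}\label{eq:K}
Y\cap\Sigma\subset K,\qquad K\setminus Y\subset\ELBS(v),\qquad \partial K\subset Y.
\end{equation}

Each component $Y_i$ of $Y$ contains a singular point or a cycle, so there are finitely many components. Fix $q\notin Y$. Using (b), shrink $M$ to a disjoint union of connected neighborhoods $M_i\supset Y_i$ that miss $\partial\Sigma$, and so that $q\notin M\cup H(M)$.

\subsection{Extension to a homeomorphism}

\begin{claim}\label{cl:ext}
There is a homeomorphism $G$ of $S^2$ that is the identity outside $M$ and equals $H$ on a fixed open neighborhood $M_0$ of $Y$.
\end{claim}

\begin{proof}
We treat each $M_i$ separately. The components of $S^2\setminus Y_i$ are open discs. Finitely many of them, $O_1\ni q,O_2,\dots,O_r$, cover $S^2\setminus M_i$. Choose closed Jordan discs $\Delta_j\subset O_j$ that still cover it. Choose larger discs $\Delta_j'\subset O_j$ whose boundaries $c_j$ are very close to $\partial Y_i$. By (a), we can do this so that $H|_{c_j}$ is homotopic to the inclusion in the complement of $\bigcup_l\Delta_l$.

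Let $P=S^2\setminus\bigcup_j\operatorname{int}\Delta_j'$. The complement of $H(P)$ consists of $r$ holes, bounded by the curves $H(c_j)$. Put $q$ at infinity. For $j\ge2$, the curve $H(c_j)$ winds once around $\Delta_j$ in the same direction as $c_j$. Since $H$ preserves orientation, the $j$-th hole is bounded and contains $\Delta_j$. The remaining hole contains $q$, hence $\Delta_1$. By the Schoenflies theorem, $H|_P$ and the identity on the discs $\Delta_j$ extend over the annuli between them. Take for $M_0$ the union of the interiors of the sets $P$.
\end{proof}

The map $G$ preserves $\Sigma$ and every trap. It also roughly preserves exit times: for every $T$ there is $T'$ such that
\begin{equation}\label{eq:time}
\tau_f(x)\le T\ \Rightarrow\ \tau_g(Gx)<T',\qquad
\tau_g(Gx)\le T\ \Rightarrow\ \tau_f(x)<T'.
\end{equation}
Indeed, $E=\{\tau_f\le T\}$ misses a fixed neighborhood of $Y$. By (b), $G(E)$ misses a fixed open neighborhood $M''$ of $Y$. Each point of $G(E)$ is joined to $\partial\Sigma$ inside $G(E)$, and $\partial K\subset Y$, so $G(E)$ misses $K$ as well. On the compact set $\Sigma\setminus(K\cup M'')$, the function $\tau_v$ is finite, so $\tau_g$ is uniformly bounded there. The second implication is proved in the same way.

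\subsection{Correction outside the traps}

Put $Q=K\setminus M_0$.

\begin{claim}\label{cl:sigma}
There is a homeomorphism $G'$ of $\Sigma$ that preserves every boundary circle, equals $G$ on $K$, and is an equivalence from $f$ to $g$ outside $Q$.
\end{claim}

\begin{proof}
Here ``orbit'' means an orbit in $\Sigma$. Let $L^\pm\subset C^\pm$ be the set of points whose $v$-orbits have infinite duration. By (F2), $L^\pm$ is a finite union of points, closed arcs and circles, and its boundary points lie on separatrices. Fix disjoint neighborhoods $I_j^0\subset C^-$ of the components $L_j$ of $L^-$, each an arc unless $L_j$ is a circle. Using \eqref{eq:K} and \eqref{eq:time}, choose successively $T_0$, $T_1$ and $T_2>T_0$ so that:
\begin{itemize}
\item[(i)] the sets $\{\tau_v\ge T_0\}$ and $\{\tau_f\ge T_0\}$ lie in $K\cup M_0$;
\item[(ii)] $\tau_f(x)\le T_0$ implies $\tau_g(Gx)<T_1$, and $C^-\cap\{\tau_g^+>T_1\}\subset\bigcup I_j^0$;
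\item[(iii)] $\tau_f(x)\ge T_2$ implies $\tau_g(Gx)>T_1$.
\end{itemize}
Choose compact connected neighborhoods $I_j\subset I_j^0$ of $L_j$ on which $\tau_v^+>2T_2$, and put $I=\bigcup I_j$. The $f$-orbits that enter through $C^-\setminus I$ cross $\Sigma$ in bounded time. Remove them from $\Sigma$, and call the remaining compact set $D$. Every orbit in $D$ lasts longer than $2T_2$.

\emph{Step 1: the map on $D$.} Let $y\in I$. The arc $f^{[T_0,T_2]}y$ misses $K$, so by (i) it lies in $M_0$, and $G$ takes it to an arc of $g$. By (ii) and (iii), this arc starts where $\tau_g<T_1$ and ends where $\tau_g>T_1$. Along it $\tau_g^+$ decreases and $\tau_g^-$ increases, so it contains exactly one point with $\tau_g^-=T_1$. Thus
\[
G(f^{t(y)}y)=g^{T_1}\theta(y)
\]
for continuous functions $t(y)\in(T_0,T_2)$ and $\theta(y)\in C^-$. The map $\theta$ is injective because $G$ is. Reversing time, define $t$ and $\theta$ on $D\cap C^+$ as well.

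Let $G'$ take the initial arc $f^{[0,t(y)]}y$ onto $g^{[0,T_1]}\theta(y)$, linearly in time. Treat the terminal arcs in the same way, and put $G'=G$ on the rest of $D$. The initial arcs, the terminal arcs (both without their inner endpoints) and the rest go into the disjoint sets
\[
\{\tau_g^-<T_1<\tau_g^+\},\qquad \{\tau_g^+<T_1<\tau_g^-\},\qquad \{\tau_g\ge T_1\}.
\]
So $G'$ is a continuous injection of $D$. By (i), it is an equivalence outside $Q$.

\emph{Step 2: the boundary.} Let $y$ be a boundary point of $L^\pm$. Apply (a) at the point of its separatrix where $\tau_v=T_0$. This shows that $\theta(y)\to y$ as $n\to\infty$. Next, let $C$ be a whole circle in $L^-$. The connected set $G(f^{[0,T_0]}C)$ contains $C$ and lies in $\{\tau_g<T_1\}$. So it lies in the component $g^{[0,T_1)}C$ of that set, and $\theta(C)=C$. The same holds for circles in $L^+$.

By (ii) and connectedness, $\theta(I_j)\subset I_j^0$. On each $I_j$ the map $\theta$ preserves orientation, since $G$ does. Hence $\theta|_I$ extends to a homeomorphism of $C^-$ that preserves each circle and its orientation.

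\emph{Step 3: the remaining orbits.} The frontier of $D$ in $\Sigma$ consists of the orbits through the endpoints of $I$. They miss $K$, so $G'$ takes them to whole orbits of $g$. By invariance of domain, the latter form the frontier of $G'(D)$. Hence $\Sigma\setminus G'(D)$ is a union of orbits of $g$. By \eqref{eq:time}, $G'(D)$ contains a set $\{\tau_g\ge T_3\}$, so all these orbits cross $\Sigma$. Thus the closures of $\Sigma\setminus D$ and $\Sigma\setminus G'(D)$ are unions of flow rectangles and annuli, over the closures of $C^-\setminus I$ and $C^-\setminus\theta(I)$. Extend $G'$ over them, orbit to orbit, according to $\theta$, interpolating between the parametrizations already given on their sides.

Every circle of $C^+$ that meets $L^+$ is preserved, by Step~2. Any other circle of $C^+$ bounds, together with a circle of $C^-$, an annular component of $\Sigma$, so it is preserved too.
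\end{proof}

\subsection{Correction inside a region}

\begin{claim}\label{cl:join}
Let $F$ be a homeomorphism of $S^2$. Suppose that $R$ and $R'=F(R)$ are either canonical regions of $f$ and $g$, or the half-open annuli that $f$ and $g$ sweep out in a trap from a boundary circle $C$. Suppose that $F$ is an equivalence on $R$ outside a compact subset of $R$. Then there is a homeomorphism $\overline R\to\overline{R'}$ that equals $F$ on $\overline R\setminus R$ and is an equivalence on $R$. In the second case, it may be prescribed on $C$ as any orientation-preserving homeomorphism of $C$.
\end{claim}

\begin{proof}
Write $R=\sigma\times\R$ and $R'=\sigma'\times\R$. In the second case, replace $\R$ by $[0,\infty)$, reversing time if necessary. Outside a compact set, $F$ takes upward rays to upward rays and downward rays to downward rays. This defines homeomorphisms $\rho_+,\rho_-\colon\sigma\to\sigma'$; in the second case, let $\rho_-$ be the prescribed map. The map $\rho=\rho_-\rho_+^{-1}$ preserves orientation. If $\sigma'$ is a line, there is a compact arc outside which $\rho$ is the identity and $F$ needs no change.

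It suffices to find a map $\Psi$, defined high in $R'$, that takes an upward ray over each $y$ homeomorphically to an upward ray over $\rho(y)$, is continuous, is the identity outside that arc, and satisfies
\begin{equation}\label{eq:small}
\operatorname{dist}(\Psi x,x)\to0\quad\text{uniformly as the height of $x$ tends to }\infty.
\end{equation}
Indeed, use $\Psi F$ near the top, and $F$ or the prescribed map at the bottom. Both send the line over $y$ into the line over $\rho_-(y)$, so we can interpolate along the vertical segments in between. By \eqref{eq:small}, the result is continuous on $\overline R$.

Let $\Lambda$ be the $\omega$-limit set of $R'$. If $\Lambda$ is a point, put $\Psi(y,t)=(\rho(y),t)$. Otherwise we slide along the trajectories of the field orthogonal to $g$. Pass to the universal cover of $R'$ and lift $\rho$ to $\tilde\rho$. Take a segment $J$ whose interior contains $y$ and $\tilde\rho(y)$ for all $y$ in the arc above, or in a fundamental segment if $\sigma'$ is a circle. Put $\Pi=J\times[0,\infty)$. High points of $\Pi$ are close to $\Lambda$, and compact parts of $\Pi$ stay away from $\Lambda$.

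There are orthogonal arcs that cross $\Pi$ at arbitrarily large heights. To see this, take a short orthogonal segment $\ell$ through a regular point $z\in\Lambda$. An orbit $\gamma$ inside $\Pi$ meets $\ell$ at successive points $z_i\to z$. The arc of $\ell$ from $z_{i-m}$ to $z_{i+m}$ misses $\Lambda$ and is close to $z$ for large $i$. So its lift through $z_i\in\Pi$ can leave $\Pi$ only through the sides. It crosses the vertical lines monotonically, so it meets each lift of $\gamma$ at most once. If $m$ exceeds the number of these lifts in $\Pi$, it must leave through both sides.

The orthogonal trajectory through a high point $x=(y,t)\in\Pi$ is confined between two such arcs, so it crosses $\Pi$ too. Let $\Psi(x)$ be its point over $\tilde\rho(y)$. This rule commutes with deck transformations, and so defines $\Psi$ high in $R'$. The diameters of the crossing arcs tend to zero as the height grows. Otherwise, since the singular points are finite in number, these arcs would accumulate on a transversal segment contained in $\Lambda$, contrary to (F1). This proves \eqref{eq:small}.
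\end{proof}

\subsection{End of the proof}

By Lemma~\ref{lem:cycles} and (b), all singular points and cycles of $f$ lie in $M_0$, and all those of $g$ lie in $G(M_0)$. So $G$ matches them. In particular, $G$ matches the half-open annuli swept out in the traps, and is an equivalence on each outside a compact subset.

Apply Claim~\ref{cl:join} to these annuli, with the boundary values of $G'$. Use $G'$ on $\Sigma$, and keep $G$ on the unswept parts of the traps. We obtain a homeomorphism $F$ of $S^2$. It is an equivalence outside the compact set $Q'$ that consists of $Q$ and the unswept points of the traps outside $M_0$.

The set $Q'$ misses $S(f)$. Indeed, $Q\subset\ELBS(v)\setminus X$ by \eqref{eq:K}, so $Q$ is disjoint from $A$, and therefore from the separatrices of $f$. The unswept parts of the traps contain no separatrices at all.

Thus $F$ matches the singular points of $f$ and $g$, their cycles and their hyperbolic sectors, and it takes whole separatrices to whole separatrices. Hence $F(S(f))=S(g)$, and $F$ matches the canonical regions. Finitely many of them meet $Q'$, each in a compact set. Applying Claim~\ref{cl:join} to each of these, we obtain an equivalence between $f$ and $g$ on the whole sphere. \qed

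\end{document}
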